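\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newenvironment{psmallmatrix}{\left(\begin{smallmatrix}}{\end{smallmatrix}\right)}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Lift}{Lift}

\begin{document}

\title{A monomial basis for Siegel modular forms of degree two and level five}
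\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11F46, 11F27}


\keywords{Siegel modular forms, theta lifts, theta series, rings of modular forms}

\begin{abstract}
We give a simpler proof of the structure theorems of Wang and Williams for Siegel modular forms of degree $2$ and level $5$. Their ring of meromorphic forms is determined by Taylor expansion along the diagonal. For a suitable choice of generators, the holomorphic forms are spanned by the monomials whose exponents satisfy two linear inequalities, and the eighteen minimal generators for $\Gamma_0(5)$ can be read off from these inequalities. The proof uses no Borcherds products, no trace formula and no computer calculations.
\end{abstract}

\maketitle

\section{Introduction}

Rings of Siegel modular forms have been described explicitly for only a few groups. In degree two, the first result is Igusa's theorem \cite{I} for $\Sp_4(\ZZ)$. Aoki and Ibukiyama \cite{AI} treated the groups
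$$\Gamma_0^{(2)}(N)=\Big\{\begin{psmallmatrix} a&b\\ c&d\end{psmallmatrix}\in\Sp_4(\ZZ):\ c\equiv0\ (N)\Big\},\qquad \Gamma_{0,1}^{(2)}(N)=\Big\{\begin{psmallmatrix} a&b\\ c&d\end{psmallmatrix}\in\Gamma_0^{(2)}(N):\ \det d\equiv 1\ (N)\Big\}$$
for $N\le4$. Level five was settled by Wang and Williams \cite{WW}, whose idea was to allow poles. Let $\cH$ be the $\Gamma_0^{(2)}(5)$-orbit of the Humbert surface
$$\{Z=\begin{psmallmatrix}\tau&z\\ z&w\end{psmallmatrix}\in\HH_2:\ 5\det Z=1-5z\},$$
and let $M_*^!$ denote meromorphic modular forms that are holomorphic outside $\cH$. Their main results \cite[Theorems 3.6 and 4.2]{WW} are:
\begin{enumerate}
\item[(A)] $M_*^!(\Gamma_{0,1}^{(2)}(5))=\CC[f_1,f_2,g_1,g_2,J]$, where $f_1,f_2,g_1,g_2$ are algebraically independent singular theta lifts of weights $1,1,2,2$ and $J$ is their Jacobian.
\item[(B)] The holomorphic ring $M_*(\Gamma_0^{(2)}(5))$ has a minimal system of eighteen generators, of weights
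$$2,\ 4,4,4,4,4,\ 6,6,6,6,\ 10,\ 11,11,11,\ 13,13,13,\ 15.$$
\end{enumerate}
The proof of (A) in \cite{WW} constructs vector-valued modular forms by an algorithm, identifies the generators and their Jacobian with Borcherds products, and applies the Jacobian criterion of \cite{Wa}. For (B), the Hilbert series of a candidate subring is found by a Gr\"obner basis computation. It is then compared with dimensions obtained from Hashimoto's evaluation of the Selberg trace formula \cite{H}, supplemented by results of Poor--Yuen and B\"ocherer--Ibukiyama. We know of no other proof, and \cite{WW} leaves open how to obtain the holomorphic ring from the meromorphic one without a dimension formula.

In this paper we prove both statements by hand. For (A), which is Theorem \ref{thm:mero}, we show that leading Taylor terms along $z=0$ lie in a polynomial ring with generators of weights $1,1,2,2$. It then suffices to count lifts in weights one and two. This follows the method by which Aoki \cite{A1} and Aoki--Ibukiyama \cite{AI} bound dimensions using Jacobi forms.

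The new observation behind (B) is that $g_1,g_2$ should be exchanged for two linear combinations $A,B$ of theta series of quaternary lattices. We prove in Theorem \ref{thm:basis} that the holomorphic forms for $\Gamma_{0,1}^{(2)}(5)$ then have the basis
$$f_1^af_2^bA^cB^dJ^j,\qquad j\in\{0,1\},\quad a\le4b+4c+6j,\quad b\le4a+4d+6j.$$
Statement (B), which is Theorem \ref{thm:hol}, becomes a question about monomials. We also recover the explicit generators of \cite{WW}, one of which needs a correction (Corollary \ref{cor:list} and Remark \ref{rem:compare}).

Apart from standard facts about lattices, theta series and modular forms, our only tool is the additive lift of Borcherds \cite{B}, which already occurs in the statement of (A). We assume no result of \cite{WW}. We do take from that paper the arrangement $\cH$, its description by a lattice, and the observation that leading terms along $\cH$ are holomorphic Hilbert modular forms. The orders of $f_1,f_2,J$ along $\cH$ were first found there, by means of Borcherds products.

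In \S\ref{sec:pre} we describe $\cH$ and construct the lifts. Statement (A) is proved in \S\ref{sec:mero}, and the monomial basis and statement (B) in \S\ref{sec:hol}.

\section{Humbert surfaces and theta lifts}\label{sec:pre}

We write $\Gamma=\Gamma_{0,1}^{(2)}(5)$, $\ee(u)=e^{2\pi iu}$ and $q=\ee(\tau)$, $\zeta=\ee(z)$, $s=\ee(w)$. For $\gamma_1,\gamma_2\in\SL_2(\RR)$, the usual element of $\Sp_4(\RR)$ that acts on the diagonal $z=0$ by $(\tau,w)\mapsto(\gamma_1\tau,\gamma_2w)$ is denoted $\gamma_1\times\gamma_2$. Put
$$\varepsilon=\begin{psmallmatrix}3&1\\5&2\end{psmallmatrix}\times1,\qquad W=\tfrac1{\sqrt5}\begin{psmallmatrix}0&-1\\5&0\end{psmallmatrix}.$$
Then $\varepsilon$ generates $\Gamma_0^{(2)}(5)/\Gamma$, and the Fricke involution $W\times W$ normalizes $\Gamma$.

\subsection{The arrangement $\cH$}
The group $\Sp_4(\RR)$ acts by the slash operator of weight $-1$ on the real polynomials
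$$\lambda(Z)=a\det Z+n\tau+rz+mw+b/5.$$
It preserves the quadratic form $Q(\lambda)=nm-r^2/4-ab/5$, and $\Sp_4(\RR)/\{\pm1\}$ is the identity component of $\mathrm{O}(Q)=\mathrm{O}(2,3)$. We normalize the bilinear form by $(\lambda,\lambda)=2Q(\lambda)$ and denote the zero set of $\lambda$ in $\HH_2$ by $H(\lambda)$. Polynomials with a common zero in $\HH_2$ span a negative definite space.

The polynomials with $a,n,r,m,b\in\ZZ$ form the dual $L'$ of the even lattice $L\cong U\oplus U(5)\oplus A_1(-1)$ cut out by $5\mid a$, $5\mid b$, $2\mid r$. Both $\Gamma_0^{(2)}(5)$ and $W\times W$ preserve $L$. By \cite[\S2]{HK1}, the group $\Gamma/\{\pm1\}$ consists of all isometries of $L$ in the identity component that are trivial on $L'/L$.

If $\lambda\in L'$ and $Q(\lambda)=-1/20$, then $r$ is odd and $ab\equiv-1\ (5)$, so the coset $\lambda+L$ is determined by $a\bmod5$. For $j=1,2$ let $\cH_j$ be the union of the surfaces $H(\lambda)$ over all such $\lambda$ with $a\equiv\pm j\ (5)$. As $\varepsilon$ multiplies $a\bmod 5$ by $3$, it exchanges $\cH_1$ and $\cH_2$. The surface in the introduction is $H(\lambda_0)\subset\cH_1$, where $\lambda_0=\det Z+z-1/5$.

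\begin{lem}\label{lem:H}
\textup{(i)} Each $\cH_j$ is a single $\Gamma$-orbit of surfaces. In particular $\cH=\cH_1\cup\cH_2$.

\textup{(ii)} The surfaces in $\cH$ are disjoint from each other and from the diagonal.

\textup{(iii)} There is a continuous function $C(\tau)$ such that $\im w-(\im z)^2/\im\tau\le C(\tau)$ on $\cH$.
\end{lem}

\begin{proof}
Let $\lambda,\mu\in L'$ with $Q(\lambda)=Q(\mu)=-1/20$.

(i) Since $10\lambda\in L$ and $(10\lambda,\lambda)=-1$, there is an orthogonal splitting $L=\ZZ\,10\lambda\oplus L_\lambda$. The lattice $L_\lambda$ is even, of signature $(2,2)$ and determinant $5$. There is only one such lattice, namely $U\oplus\begin{psmallmatrix}2&1\\1&-2\end{psmallmatrix}$: the signature determines the discriminant form, and the genus has one class \cite[Corollary 1.13.3]{N}. Hence some isometry of $L$ takes $\lambda$ to $\mu$. If $\lambda\equiv\mu\bmod L$, it acts on $L'/L=\langle\lambda\rangle\oplus\ZZ/5$ as $(1,\pm1)$. We correct the sign by $-1$ on $L_\lambda$. We then move the isometry into the identity component using reflections in the vectors of $U\subset L_\lambda$ with $Q=\pm1$, which are trivial on $L'/L$.

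(ii) We have $(\lambda,\mu)\in\frac12+\frac15\ZZ$, so $(\lambda,\mu)^2\ge\frac1{100}=(\lambda,\lambda)(\mu,\mu)$. Also $(\lambda,z)^2=r^2/4>\frac1{20}=(\lambda,\lambda)(z,z)$. Thus neither pair spans a negative definite plane.

(iii) Since $r^2\ne1/5$, we have $(a,m)\neq(0,0)$. The substitutions $(z,w)\mapsto(z+\alpha\tau+\beta,\,w+2\alpha z+\alpha^2\tau)$ with $\alpha,\beta\in\RR$ preserve $a$, $m$, $Q$ and the quantity to be estimated. Allowing real $n,r,b$, we may therefore assume $z=0$. Then $\lambda(Z)=0$ gives
$$\im w=\frac{(ab/5-nm)\im\tau}{|a\tau+m|^2}\le\frac{\im\tau}{20\,|a\tau+m|^2}.$$
Take the maximum over $(a,m)\in\ZZ^2\setminus\{0\}$.
\end{proof}

\subsection{Theta lifts}
We recall the elliptic modular forms of level five. Let $\chi$ be the character modulo $5$ with $\chi(2)=-i$, let
$$x=1+(3+i)\sum_{d,n\ge1}\chi(d)q^{dn}=1+(3+i)q+(4-2i)q^2+\cdots$$
be its Eisenstein series of weight one, and let $y$ be the series with conjugate coefficients. Then $M_*(\Gamma_1(5))$ is the polynomial ring $\CC[x,y]$, and $W$ exchanges the lines $\CC x$ and $\CC y$. The group $\Gamma_1(5)$ has four cusps. The form $\delta=\eta(\tau)^4\eta(5\tau)^4=q+\cdots$ has weight four, is invariant under $\Gamma_0(5)$ and $W$, and has no zeros in $\HH$.

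We use the following case of Borcherds' theorem \cite[Theorems 14.3 and 6.2]{B}. Let $k\ge1$, and let $\sum c_\gamma(N)q^N\mathfrak{e}_\gamma$ be a modular form of weight $k-1/2$ for the Weil representation of $L$, holomorphic on $\HH$ and meromorphic at $\infty$. Its \emph{singular theta lift} is a meromorphic form of weight $k$ for $\Gamma$, depending linearly on the input. The poles of the lift have order at most $k$ and lie on the surfaces $H(\lambda)$ with $\lambda\in L'$, $Q(\lambda)<0$ and $c_\lambda(Q(\lambda))\ne0$. If none of these $\lambda$ has $a=0$, then for large $\im Z$ the lift equals
\begin{equation}\label{eq:borcherds}
\mathrm{const}+\sum_{d\ge1}d^{k-1}\sum_{\lambda}c_\lambda(Q(\lambda))\,\ee(d\lambda(Z)).
\end{equation}
Here $\lambda=n\tau+rz+mw+b/5$, with $b$ taken modulo $5$ and $\begin{psmallmatrix}n&r/2\\ r/2&m\end{psmallmatrix}$ nonzero and positive semidefinite.

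Let $R=\bigoplus R_k$ be the subring of $M_*^!(\Gamma)$ of forms that are even in $z$.

\begin{lem}\label{lem:lifts}
The space $R_1$ contains two linearly independent singular theta lifts. The space $R_2$ contains two linearly independent singular theta lifts that are annihilated by the Siegel operator $\Phi F=\lim_{w\to i\infty}F(\tau,0,w)$.
\end{lem}

\begin{proof}
Let $\phi_{0,1}=\zeta+10+\zeta^{-1}+O(q)$ and $\phi_{-2,1}=\zeta-2+\zeta^{-1}+O(q)$ be the weak Jacobi forms of index one of \cite[\S9]{EZ}. The forms
$$\varphi=\alpha\phi_{0,1}+\beta\phi_{-2,1},\qquad\alpha\in M_k(\Gamma_1(5)),\quad\beta\in M_{k+2}(\Gamma_1(5)),$$
make up a space of dimension $2k+4$. Put $\varphi^{(c,d)}=\varphi|\gamma$ if $\gamma\in\SL_2(\ZZ)$ has bottom row $(c,d)$ modulo $5$, and put $\varphi^{(0,0)}=0$. We require the coefficient of $q^0\zeta$ to vanish in every $\varphi^{(c,d)}$. This is one condition for each cusp, so at least $2k$ dimensions remain.

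The finite Fourier transforms $\psi_{a,b}=\frac15\sum_{d\bmod5}\ee(-bd/5)\varphi^{(-a,d)}$ satisfy
$$\psi_{a,b}\big|\begin{psmallmatrix}1&1\\0&1\end{psmallmatrix}=\ee(-ab/5)\psi_{a,b},\qquad\psi_{a,b}\big|\begin{psmallmatrix}0&-1\\1&0\end{psmallmatrix}=\frac15\sum_{a',b'\bmod 5}\ee\big((ab'+a'b)/5\big)\psi_{a',b'}.$$
Their theta decompositions \cite[\S5]{EZ} therefore form a modular form of weight $k-1/2$ for the Weil representation of $L$. Its exponents lie in $\frac15\ZZ_{\ge0}$ or in $-\frac14+\frac15\ZZ_{\geq1}$, so the only possible negative exponent is $-1/20$. Its lift thus belongs to $M_k^!(\Gamma)$. Writing $\varphi^{(0,d)}=\sum c_d(n,r)q^n\zeta^r$ and summing over $b$ in \eqref{eq:borcherds}, we obtain
$$\Lift(\varphi)=\mathrm{const}+\sum_{d\ge1}d^{k-1}\sum_{n,r,m}c_d(nm,r)\,(q^n\zeta^rs^m)^d.$$
This is even in $z$. The coefficient of $s$ is $\varphi$, so $\Lift$ is injective, which settles $k=1$.

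For $k=2$ we impose the two further conditions $c_1(0,0)=c_2(0,0)=0$. Then $c_d(0,0)=0$ for all $d$, so $\Phi\Lift(\varphi)$ is constant. As it has weight two, it vanishes.
\end{proof}

\section{The ring of meromorphic forms of level 5}\label{sec:mero}

The map $z\mapsto-z$ is induced by $1\times(-1)\in\Gamma_0^{(2)}(5)$. Hence $M_*^!(\Gamma)=R\oplus R^{\mathrm{odd}}$, where $R^{\mathrm{odd}}$ consists of the forms that are odd in $z$. By Lemma \ref{lem:H}(ii), a nonzero form has an expansion $F=h(\tau,w)z^n+O(z^{n+1})$ with $n\ge0$ and $h\neq0$ holomorphic. We call $hz^n$ the \emph{initial term} of $F$. Initial terms are multiplicative, and the initial terms of a vector space of forms span a space of the same dimension.

Write $x_1,y_1,\delta_1$ for the forms $x,y,\delta$ in the variable $\tau$, and $x_2,y_2,\delta_2$ for the same forms in $w$. Let
$$\cR=\CC[\,x_1x_2,\ \ y_1y_2,\ \ x_1^2y_2^2+y_1^2x_2^2,\ \ \delta_1\delta_2z^2\,].$$
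This is a graded polynomial ring with generators of weights $1,1,2,2$, where $z$ is given weight $-1$.

\begin{lem}\label{lem:initial}
The initial terms of $R_k$ lie in $\cR_k$. Those of $R_k^{\mathrm{odd}}$ lie in $(x_1^2y_2^2-y_1^2x_2^2)\,\delta_1^2\delta_2^2z\cdot\cR_{k-9}$.
\end{lem}

\begin{proof}
Let $F$ be even or odd in $z$, with initial term $hz^n$. Put $\nu=n/2$ in the even case and $\nu=(n+3)/2$ in the odd case. By Lemma \ref{lem:H}(iii), for large $\im w$ there is an expansion $F=\sum_{m\in\ZZ}\varphi_m(\tau,z)s^m$ with $\varphi_m$ holomorphic on $\HH\times\CC$. The function $\varphi_m(\tau,\cdot)$ obeys the elliptic transformation law of index $m$. Unless it vanishes identically, it has exactly $2m$ zeros modulo $\ZZ\tau+\ZZ$ \cite[Theorem 1.2]{EZ}. But it vanishes to order at least $n$ at $0$, and in the odd case also at the three points of order two. Hence $\varphi_m=0$ for $m<\nu$, so
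$$h_0=h/(\delta_1\delta_2)^\nu$$
is holomorphic at $w=i\infty$.

The initial term of $F|(\gamma_1\times\gamma_2)$ is obtained by applying $\gamma_1$ and $\gamma_2$ to $h$ in weight $k+n$. The argument above applies equally to $F|(1\times\gamma)$ and $F|(W\times\gamma W)$ for $\gamma\in\Gamma_0(5)$. So, as a function of $w$, the form $h_0$ is holomorphic at every cusp and lies in $M_l(\Gamma_1(5))$, where $l=k+n-4\nu$. The substitution $(\tau,z,w)\mapsto(w,-z,\tau)$ comes from $\Gamma$ and gives $h_0(w,\tau)=(-1)^nh_0(\tau,w)$. Therefore $h_0$ is a linear combination of the monomials $x_1^ay_1^{l-a}x_2^by_2^{l-b}$.

For $\gamma=\begin{psmallmatrix}3&1\\5&2\end{psmallmatrix}$, the element $\gamma\times\gamma^{-1}\in\Gamma$ multiplies such a monomial by $(-1)^{a-b}$. Thus $h_0$ is a polynomial in $x_1x_2$, $y_1y_2$, $p=x_1^2y_2^2$ and $p'=y_1^2x_2^2$, which we may take symmetric or antisymmetric in $p,p'$ according to the parity of $n$. Since $pp'=(x_1x_2)^2(y_1y_2)^2$, the lemma follows.
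\end{proof}

The Jacobian of four forms $F_j$ of weights $k_j$ is the determinant $J(F_1,\dots,F_4)$ whose $j$th column is $(k_jF_j,\partial_\tau F_j,\partial_zF_j,\partial_wF_j)^T$. It has weight $3+\sum k_j$ and commutes with the action of $\Sp_4(\RR)$ \cite[Proposition 2.1]{AI}.

\begin{thm}\label{thm:mero}
The spaces $R_1$ and $R_2\cap\ker\Phi$ are two-dimensional and consist of singular theta lifts. Let $f_1,f_2$ and $g_1,g_2$ be bases of them, and let $J=J(f_1,f_2,g_1,g_2)$. Then $f_1,f_2,g_1,g_2$ are algebraically independent, and
$$R=\CC[f_1,f_2,g_1,g_2],\qquad M_*^!(\Gamma_{0,1}^{(2)}(5))=R\oplus JR.$$
\end{thm}

\begin{proof}
Lemma \ref{lem:initial} gives $\dim R_k\le\dim\cR_k$; in particular $\dim R_1\le2$ and $\dim R_2\le5$. By Lemma \ref{lem:lifts}, the space $R_1$ has dimension two and consists of lifts, and its restriction to the diagonal is spanned by $x_1x_2$ and $y_1y_2$. Hence $\Phi$ maps $f_1^2,f_1f_2,f_2^2$ to a basis of $\langle x^2,xy,y^2\rangle$. These three products and the two lifts of weight two from Lemma \ref{lem:lifts} are then a basis of $R_2$. This proves the first assertion.

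The subring $\CC[f_1,f_2,g_1,g_2]$ has the same dimension as $\cR$ in weights one and two. Its initial terms therefore span a subalgebra of $\cR$ containing $\cR_1$ and $\cR_2$, which must be $\cR$ itself. So this subring has the Hilbert series of $\cR$. It follows that it is free and that it equals $R$.

The algebraically independent modular functions $f_2/f_1$, $g_1/f_1^2$, $g_2/f_1^2$ have independent differentials, so $J\ne0$. As $J$ is odd in $z$ and has weight $9$, Lemma \ref{lem:initial} gives $R^{\mathrm{odd}}=JR$.
\end{proof}

\section{The ring of holomorphic forms of level 5}\label{sec:hol}

By Lemma \ref{lem:H}(i), a form $F\in M_k^!(\Gamma)$ has a well-defined order $v_j(F)$ along $\cH_j$. It is holomorphic exactly when $v_1(F),v_2(F)\ge0$. Passing from $F$ to $F|\varepsilon$ exchanges the two orders.

\subsection{Expansions along $\cH$}
We move to a cusp through which $H(\lambda_0)$ passes by setting $F^*=F|(1\times W)$. The element $1\times W$ maps $(\tau,z,w)$ to $(\tau-z^2/w,\ z/(\sqrt5w),\ -1/(5w))$, and so
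\begin{equation}\label{eq:star}
\sqrt5\,\lambda^*=5n\det Z-a\tau+\sqrt5\,rz+bw-m.
\end{equation}
In particular $H(\lambda_0)$ becomes the zero set of $\xi=\tau-\sqrt5z+w$.

Let $\cO$ be the ring of integers of $\QQ(\sqrt5)$. The number $\rho=(5+\sqrt5)/10$ and its conjugate $\rho'$ form a basis of the inverse different $\cO/\sqrt5$. We identify $\{\xi=0\}$ with $\HH\times\HH$ by
$$\tau=\rho\tau_1+\rho'\tau_2,\qquad w=\rho'\tau_1+\rho\tau_2,\qquad z=(\tau_1+\tau_2)/\sqrt5,$$
so that $5\det Z=\tau_1\tau_2$. A Hilbert modular form for $\SL_2(\cO)$ is then a series in the monomials $q^ns^m$ with $n,m\in\ZZ$ and $|n-m|\le\sqrt5(n+m)$. We call $n+m$ the \emph{degree}. In series in $q$ and $s$, dots stand for terms of higher degree.

\begin{lem}\label{lem:pullback}
Let $0\ne F\in M_k^!(\Gamma)$ and $v=v_1(F)$. Then $\overline F=(\xi^{-v}F^*)|_{\xi=0}$ is a nonzero holomorphic Hilbert modular form of weight $k+v$ for $\SL_2(\cO)$.
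\end{lem}

\begin{proof}
Restricting \eqref{eq:star} to $\xi=0$ identifies $L_{\lambda_0}'=L'/\ZZ\lambda_0$ with the lattice of polynomials
$$n\tau_1\tau_2+\mu\tau_1+\mu'\tau_2-m,\qquad n,m\in\ZZ,\quad\mu\in\cO/\sqrt5,$$
with quadratic form $nm+\mu\mu'$. The action of $\SL_2(\cO)$ on these polynomials in weight $-1$ is its standard orthogonal representation, which lies in the identity component and is trivial on the discriminant group (see \cite{HK2}). Extending it by the identity on $\lambda_0$ gives elements of $\Gamma/\{\pm1\}$. They fix $\lambda_0^{-v}F$ in weight $k+v$, which is the transformation law of $\overline F$. Holomorphy follows from Lemma \ref{lem:H}(ii) and Koecher's principle.
\end{proof}

We need very little about these Hilbert modular forms. The next lemma is contained in Gundlach's work \cite{G}; we include a direct proof in the style of \cite{A2}.

\begin{lem}\label{lem:hilbert}
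Let $h=c+\alpha q+\beta s+\cdots$ be a nonzero Hilbert modular form of weight $k$ for $\SL_2(\cO)$.

\textup{(i)} We have $c=(-1)^kc$ and $\beta=(-1)^k\alpha$.

\textup{(ii)} If $c=0$ and $k\le5$, then $k=5$ and $\alpha\ne0$. In particular, forms of weight zero are constant, and any two cusp forms of weight five are linearly dependent.
\end{lem}

\begin{proof}
The unit $u=(1+\sqrt5)/2$ has norm $-1$ and satisfies $u^2\rho'=\rho$. The transformation law under $\mathrm{diag}(u,u^{-1})$ gives (i).

For (ii), write $h=\sum_{m\ge1}s^mp_m(q/s)$. The exponents of the Laurent polynomial $p_m$ lie in an interval of length $\sqrt5m$, and $p_1$ is linear. Let $n$ be the order of $h$ along $\tau_1=\tau_2$. Every $p_m$ vanishes to order at least $n$ at $1$, and $\sum_mp_m^{(n)}(1)s^m$ is a nonzero cusp form of weight $2k+2n$ for $\SL_2(\ZZ)$. If $m$ is its order at $\infty$, then $p_m\ne0$ and
$$6m\le k+n\le5+\sqrt5m.$$
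Thus $m=1$, whence $n\le1$ and $k=5$. Since $p_1\ne0$, part (i) gives $\alpha\ne0$.
\end{proof}

Now suppose that $F$ is holomorphic. The function $F^*$ has periods $1,1/\sqrt5,1$ in $\tau,z,w$, the middle one coming from the substitution $(\tau,z,w)\mapsto(\tau-2z+w,z-w,w)$ in $\Gamma$. With $t=\ee(\xi)$, its Fourier series involves only the monomials
$$\ee(n\tau-\sqrt5rz+mw)=q^{n-r}s^{m-r}t^r,\qquad n,m\ge0,\quad4nm\ge5r^2.$$
Apart from the constant, these have positive degree $n+m-2r$ in $q,s$. In degree one the last inequality reads $(r-2)^2+(n-m)^2\le5$ with $n-m$ odd, so $n-m=\pm1$ and $0\le r\le4$. Consequently there are polynomials $\alpha,\beta$ of degree at most four such that
\begin{equation}\label{eq:jet}
F^*=c+\alpha(t)q+\beta(t)s+\cdots,\qquad F^*|_{z=0}=c+\alpha(0)q+\beta(0)s+\cdots.
\end{equation}
This lets us pass information from the diagonal to $\cH$.

\subsection{A monomial basis}
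Consider three even quaternary lattices of level five: a maximal order in the definite quaternion algebra of discriminant $5$, the root lattice $A_4$, and its rescaled dual $A_4'(5)$. Their theta series are
$$\theta_0=xy=1+6q+18q^2+\cdots,\qquad\theta_1=1+20q+30q^2+\cdots,\qquad\theta_2=1+10q^2+\cdots.$$
Up to scalars, $W$ fixes $\theta_0$ and exchanges $\theta_1,\theta_2$. The determinants are $25$, $5$ and $125$, so in every degree the first theta series has trivial character and the other two have the quadratic character modulo $5$ \cite{AZ}. Thus $\theta_1,\theta_2\in\langle x^2,y^2\rangle$, and the theta series $\Theta_0,\Theta_1,\Theta_2$ of degree two are holomorphic forms in $R_2$ on which $\varepsilon$ acts by $1,-1,-1$. We rescale them so that $\Theta_0^*,\Theta_1^*,\Theta_2^*$ restrict on $z=0$ to
$$\theta_0(\tau)\theta_0(w),\qquad\theta_1(\tau)\theta_2(w),\qquad\theta_2(\tau)\theta_1(w).$$
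Define
$$P=\frac{\Theta_1-\Theta_2}{20},\qquad A=\frac{2\Theta_0-\Theta_1-\Theta_2}4,\qquad B=\frac{2\Theta_0+\Theta_1+\Theta_2}4.$$
On $z=0$ we have
\begin{equation}\label{eq:PAB}
P^*=q-s+\cdots,\qquad A^*=-2(q+s)+\cdots,\qquad B^*=1+\cdots.
\end{equation}
Since $R_1$ restricts isomorphically onto $\langle x_1x_2,y_1y_2\rangle$, we can fix its basis $f_1,f_2$ by requiring that $f_1^*+if_2^*=x_1y_2$ and $f_1^*-if_2^*=y_1x_2$ on $z=0$. There $f_1^*=1+\cdots$ and $f_2^*=q-s+\cdots$. The action of $\varepsilon$ is
\begin{equation}\label{eq:eps}
f_1\mapsto f_2,\qquad f_2\mapsto-f_1,\qquad A\mapsto B,\qquad B\mapsto A.
\end{equation}

\begin{lem}\label{lem:orders}
We have $P=f_1f_2$. The orders along $\cH$, and the leading terms up to nonzero factors, are
$$\begin{array}{c|cccc}
F&f_1&f_2&A&B\\ \hline
v_1(F)&-1&4&4&0\\
v_2(F)&4&-1&0&4\\
\overline F&1&q-s+\cdots&q+s+\cdots&1+\cdots
\end{array}$$
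\end{lem}

\begin{proof}
On $z=0$, both $P^*$ and $f_1^*f_2^*$ are multiples of $x_1^2y_2^2-y_1^2x_2^2$ beginning with $q-s$. If $P-f_1f_2$ were nonzero, its initial term would therefore be a multiple of $\delta_1\delta_2z^2$ by Lemma \ref{lem:initial}. But $\varepsilon$ fixes that term and negates $P-f_1f_2$. Hence $P=f_1f_2$.

By \eqref{eq:eps}, the row for $v_2$ follows from the row for $v_1$. The claims on $v_1(B)$ and $\overline B$ follow from \eqref{eq:jet} and \eqref{eq:PAB}.

Let $F$ be a nonzero linear combination of $P$ and $A$. Then $c=0$ in \eqref{eq:jet}, so $\overline F$ is a cusp form, and Lemma \ref{lem:hilbert}(ii) gives $v_1(F)\ge3$. As cusp forms of weight five are linearly dependent, some such $F$ has $v_1(F)\ge4$. For any $F$ with this property, the quartic polynomials in \eqref{eq:jet} must be $\alpha(0)(1-t)^4$ and $\beta(0)(1-t)^4$, and they are not both zero by \eqref{eq:PAB}. Hence $v_1(F)=4$, and $\overline F$ is a form of weight six proportional to $\alpha(0)q+\beta(0)s+\cdots$. Lemma \ref{lem:hilbert}(i) gives $\alpha(0)=\beta(0)$, so $F$ is a multiple of $A$. This determines $v_1(A)$ and $\overline A$. It also shows that $v_1(P)=3$, and then $\overline P$ is proportional to $q-s+\cdots$ by Lemma \ref{lem:hilbert}.

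The lift $f_1$ has at most simple poles, and $v_2(B)=v_1(A)=4$. If $v_1(f_1)\ge0$, then $f_1B$ would be holomorphic with $c=1$ in \eqref{eq:jet}. It would restrict to a Hilbert modular form of weight three with constant term $1$, contrary to Lemma \ref{lem:hilbert}(i). Hence $v_1(f_1)=-1$. The form $\overline{f_1}$ has weight zero and is therefore constant. The claims on $f_2=P/f_1$ follow.
\end{proof}

\begin{thm}\label{thm:basis}
We have $R=\CC[f_1,f_2,A,B]$. A basis of the holomorphic ring $M_*(\Gamma_{0,1}^{(2)}(5))$ is given by the monomials $f_1^af_2^bA^cB^dJ^j$ with $a,b,c,d\ge0$, $j\in\{0,1\}$ and
$$a\le4b+4c+6j,\qquad b\le4a+4d+6j.$$
\end{thm}

\begin{proof}
Among the monomials $f_1^af_2^bA^cB^d$ of a given weight and a given order $v_1=-a+4b+4c$, each is determined by $(b,c)$. Their leading terms along $\xi=0$ begin with the linearly independent homogeneous polynomials $(q-s)^b(q+s)^c$, so they cannot cancel. It follows that $f_1,f_2,A,B$ are algebraically independent, and hence generate $R$ by Theorem \ref{thm:mero}. It also follows that \emph{the order $v_1$ of a form in $R$ is the least order of the monomials occurring in it}. By \eqref{eq:eps}, the same holds for $v_2$.

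A form is holomorphic if and only if its even and odd parts in $z$ are, so it remains to show that $v_1(J)=v_2(J)=6$. Up to a constant, $J=J(f_1,f_2,A,B)$. Thus $J|\varepsilon=-J$ by \eqref{eq:eps}, so $v_1(J)=v_2(J)$, and
$$f_1^8J=J(f_1,\ f_1^4f_2,\ f_1^4A,\ B).$$
Apply $*$ and compute this determinant in the coordinates $(\tau,\xi,w)$. The last three columns are regular along $\xi=0$. In the first column, $\partial_\xi f_1^*$ has a double pole and the other entries have at most simple poles. On $\xi=0$, the cofactor of $\partial_\xi f_1^*$ is a nonzero multiple of
$$\det\begin{pmatrix}5(q-s)+\cdots&6(q+s)+\cdots&2+\cdots\\ q+\cdots&q+\cdots&0+\cdots\\ -s+\cdots&s+\cdots&0+\cdots\end{pmatrix}=4qs+\cdots\ne0.$$
Therefore $v_1(J)-8=-2$.
\end{proof}

\subsection{The eighteen generators}
Put $X=f_1^2$ and $Y=f_2^2$, so that $XY=P^2$, and write $[F]=F+F|\varepsilon$. The element $\varepsilon$ exchanges $X$ with $Y$ and $A$ with $B$, and it negates $P$ and $J$.

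\begin{thm}\label{thm:hol}
The following eighteen forms are a minimal system of generators of $M_*(\Gamma_0^{(2)}(5))$.
$$\renewcommand\arraystretch{1.25}
\begin{array}{c|l}
\text{weight}&\text{generators}\\ \hline
2&e_2=[A]\\
4&[P^2],\ [PA],\ [A^2],\ [PX],\ [AX]\\
6&[P^2X],\ [PAX],\ [A^2X],\ [AX^2]\\
10&[P^2X^3]\\
11&[JP],\ [JA],\ [JX]\\
13&[JPX],\ [JAX],\ [JX^2]\\
15&[JX^3]
\end{array}$$
\end{thm}

\begin{proof}
Let $S=\CC[P,A,B]=\CC[e_2,P,A]$ and $D=A-B=2A-e_2$. The eigenspaces of $\varepsilon$ on $S$ are
$$S^+=\CC[e_2,P^2,PD,D^2],\qquad S^-=S^+P+S^+D,$$
and so $S=S^++S^+P+S^+A$. For $n\in\ZZ$, let $I_n\subseteq S$ be the ideal generated by the $P^bA^c$ with $3b+4c\ge2n$. Thus $I_1=(P,A)$, and $I_n=S$ for $n\le0$.

The element $\varepsilon^2$ fixes $J$ and acts on $R_k$ by $(-1)^k$. The part of $R$ of even weight is a free $S$-module with basis $1,X^n,Y^n$ ($n\ge1$). Hence the $\varepsilon$-invariant forms of weight $k\equiv j\ (2)$, where $j\in\{0,1\}$, are uniquely written as
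$$F=J^jp_0+\sum_{n\ge1}[J^jp_nX^n],\qquad p_n\in S,\quad p_0|\varepsilon=(-1)^jp_0.$$
We have $v_1(F)=v_2(F)$, and $v_1$ takes the values $3,4,0,-2,8,6$ on $P,A,B,X,Y,J$. By Theorem \ref{thm:basis},
\begin{equation}\label{eq:criterion}
F\text{ is holomorphic}\iff p_n\in I_{n-3j}\text{ for all }n\ge1.
\end{equation}
In particular, the listed forms are holomorphic.

Substituting $Y=P^2/X$ makes $F$ a Laurent polynomial in $X$. Its \emph{top term} is $J^jp_nX^n$, where $n\geq 0$ is maximal with $p_n\ne0$. Top terms are multiplicative. By induction on $n$, the listed forms generate the ring provided that every top term allowed by \eqref{eq:criterion} is a polynomial in their top terms, with $J$ treated as a variable.

\emph{Even weight.} For $n=0$, the first four forms generate $S^+$. For $n=1$, the $S^+$-module $I_1X$ is generated by $PX$, $AX$, $P^2X$, $PAX$ and $A^2X$. For larger $n$, the space $I_nX^n$ is spanned by the monomials $e_2^dP^bA^cX^n$ with $3b+4c\ge2n$. If $n\le b+c$, such a monomial is a product of $n$ elements of $I_1X$. Otherwise $0<n-b-c\le c+\lfloor b/2\rfloor$. We then start from $e_2^d(PX)^b(AX)^c$ and raise the exponent of $X$ one step at a time, replacing a factor $AX$ by $AX^2$ or a factor $(PX)^2$ by $P^2X^3$.

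\emph{Odd weight.} For $n=0$, the $S^+$-module $JS^-$ is generated by $[JP]=2JP$ and $[JA]=JD$. For $n=1$, the $S^+$-module $JXS$ is generated by $JX$, $JPX$ and $JAX$. The remaining cases reduce to even weight, because
$$JX^nS=\CC[e_2]\,JX^n+JX^{n-1}\cdot I_1X\quad(n=2,3),\qquad JX^nI_{n-3}=JX^3\cdot I_{n-3}X^{n-3}\quad(n\ge4).$$

\emph{Minimality.} We show that no nontrivial linear combination of the generators of a given weight is decomposable, that is, a polynomial in generators of lower weight. In weights $4,6,11,13$, every decomposable form is a multiple of $e_2$, and so is its top term. But modulo $e_2$, the top terms of the generators are nonzero multiples of distinct monomials in $P,A,X,J$. In weights $10$ and $15$, set $A=B=0$. This kills $e_2$ and $[AX^2]$. A decomposable form becomes a combination of products of two generators, of weights $(4,6)$ or $(4,11)$, each of degree at most one in $X$. The forms $[P^2X^3]$ and $[JX^3]$ still have degree three, so they are not decomposable.
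\end{proof}

Finally, we express the generators in terms of theta lifts, as in \cite{WW}. Define
$$4g_1=Y+2P-A,\qquad4g_2=X-2P-B.$$
The expansions of $x$ and the $\theta_j$ show that $g_1^*$ and $g_2^*$ are $O(s^3)$ at $z=q=0$. Being quadratic forms in $x_2,y_2$ there, they vanish. Restrictions to the diagonal of forms in $R$ are symmetric in $\tau$ and $w$, so $\Phi g_1=\Phi g_2=0$. Hence $g_1,g_2$ are a pair of lifts as in Theorem \ref{thm:mero}.

\begin{cor}\label{cor:list}
Put $\phi_4=2g_1g_2+f_1f_2(g_1-g_2)$. The following forms also generate $M_*(\Gamma_0^{(2)}(5))$ minimally:
\begin{gather*}
e_2=f_1^2+f_2^2-4g_1-4g_2;\\
f_1^2f_2^2,\quad f_1f_2(f_1^2-f_2^2),\quad f_1^2g_1+f_2^2g_2,\quad f_1f_2(g_1-g_2),\quad g_1g_2;\\
f_1^2f_2^2(g_1+g_2),\quad f_1^3f_2g_1-f_1f_2^3g_2,\quad f_1^2g_1^2+f_2^2g_2^2,\quad\phi_4(f_1^2+f_2^2);\qquad f_1^2f_2^2(f_1^2+f_2^2)^3;\\
f_1f_2J,\quad(f_1^2-f_2^2)J,\quad(g_1-g_2)J,\quad\text{these three times }f_1^2+f_2^2;\qquad(f_1^2-f_2^2)^3J.
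\end{gather*}
\end{cor}

\begin{proof}
The first two forms of weight four are $P^2$ and $[PX]$. Expanding the other forms of weights four and six modulo $e_2M_*(\Gamma_0^{(2)}(5))$ gives
\begin{align*}
4[Xg_1]&=2P^2+2[PX]-[AX],&4[P^2g_1]&\equiv[P^2X],\\
4[Pg_1]&=4P^2-[PX]-[PA],&4[PXg_1]&=2[P^2X]-[PAX],\\
16g_1g_2+8[Pg_1]=8\phi_4&\equiv5P^2-[AX]-\tfrac12[A^2],&16[Xg_1^2]&\equiv5[P^2X]-4[PAX]+[A^2X],\\
&&8[X\phi_4]&\equiv5[P^2X]-[A^2X]-[AX^2].
\end{align*}
These are triangular changes of generators. So is the change in weight $11$, since $4(g_1-g_2)=4P-(X-Y)-D$. The remaining forms are holomorphic by \eqref{eq:criterion}. In weights $10$ and $15$ their top terms are $P^2X^3$ and $JX^3$. In weight $13$, linear combinations of them and $e_2[JX]$ have top terms $JPX$, $JAX$ and $JX^2$. The proof of generation in Theorem \ref{thm:hol} used only top terms, so these eighteen forms generate, and they do so minimally by that theorem.
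\end{proof}

\begin{rem}\label{rem:compare}
The Fourier series printed in \cite{WW} are those of our $f_1^*,f_2^*,g_1^*,g_2^*$, with their variable $r$ equal to $\ee(\sqrt5z)$. Our statements differ from the arXiv version of \cite{WW} in two places. First, the equation of $H(\lambda_0)$ is printed there without the factor $5$ in front of $\det Z$; the lattice description of $\cH$ used in their proofs agrees with ours. Second, their last generator of weight six is printed as $g_1g_2(f_1^2+f_2^2)$. This form has order $3-2-2=-1$ along $\cH$ and so is not holomorphic. Corollary \ref{cor:list} is their list with $g_1g_2$ replaced in that one place by $\phi_4$, the cusp form of \cite[Remark 3.10]{WW}. The number and weights of the generators are unaffected.
\end{rem}

\begin{rem}
Criterion \eqref{eq:criterion} also gives $\dim M_k(\Gamma_0^{(2)}(5))$ as a count of monomials. For $k=2,4,\dots,18$ one finds $1,6,10,22,34,57,79,117,153$, and for $k=11,13,\dots,19$ one finds $3,6,16,25,45$. These agree with the values derived from the trace formula in \cite[Table 1]{WW}.
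\end{rem}

\end{document}
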